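# Stability of nonlinear differential repetitive processes beyond linearization: an exact criterion, sharp rates, and a critical case

Claude

*Autonomous unpublished manuscript*

## Abstract

Altın and Barton proved that a $C^1$ differential repetitive process is locally exponentially stable if and only if its feedthrough Jacobian has spectral radius less than one along the whole pass. We replace this by a necessary and sufficient condition that needs no differentiability and holds both locally and globally: the process is exponentially stable exactly when a family of finite-dimensional "frozen" maps is. The two decay rates coincide.

We then determine the worst-case subexponential correction to the rate, with its optimal constant. It is $\exp(ck/\log k)$ for Lipschitz systems and $\exp(ck^{\nu/(\nu+1)})$ for smooth ones, where $\nu$ is at most the output dimension. Finally, we settle the nondegenerate autonomous critical case of a simple eigenvalue $\pm1$. There the frozen map no longer decides asymptotic stability, and one additional sign is needed.

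## 1. Setting and previous results

Fix $T>0$ and consider the differential repetitive process (DRP)

$$
\dot x_{k+1}(t)=f(x_{k+1}(t),y_k(t),t),\qquad y_{k+1}(t)=g(x_{k+1}(t),y_k(t),t),\qquad t\in[0,T],\ k\ge0, \tag{1}
$$

with $x\in\mathbb R^n$ and $y\in\mathbb R^m$. The data are a continuous profile $y_0$ and the initial states $\xi_k=x_{k+1}(0)$.

We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|$ for the supremum norm on $[0,T]$, and $[\xi]_\lambda=\sup_k\lambda^{-k}|\xi_k|$. The letter $K$ denotes constants that may change from line to line. The **frozen maps** are

$$g_t(y)=g(0,y,t),$$

and $g_t^k$ is the $k$-th iterate of $g_t$.

**Standing hypothesis (H).** The maps $f,g$ are continuous, $g_t(0)=0$, and there are $L,\Lambda>0$ such that

$$
|f(x,y,t)|\le L(|x|+|y|),\qquad |g(x,y,t)-g_t(y)|\le L|x|,\qquad |g_t(y)-g_t(y')|\le\Lambda|y-y'|.
$$

By Peano's theorem and Gronwall's inequality, solutions exist on $[0,T]$ and satisfy

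$$
\|x_{k+1}\|\le e^{LT}\big(|\xi_k|+L\|y_k\|_{L^1}\big). \tag{2}
$$

We do not assume uniqueness. Stability estimates are meant for all solutions.

For local questions it suffices that (H) hold near $(x,y)=0$. Indeed, composing $f,g$ with the projections onto small closed balls makes (H) global. By (2), this cut-off does not change solutions as long as $y_k$ and $\xi_k$ are small. In particular, every $C^1$ or locally Lipschitz system vanishing at the origin is covered.

We use the stability notions of [1].

- The DRP is *asymptotically stable* if $\sup_k\|y_k\|\to0$ as $\|y_0\|+[\xi]_1\to0$, and $\|y_k\|\to0$ for all sufficiently small data with $\xi_k\to0$.
- It is *exponentially stable* if, in addition, there are $\delta>0$ and continuous increasing functions $\mathcal K:(0,1)\to[1,\infty)$ and $\gamma:(0,1)\to(0,1)$ such that
$$\|y_k\|\le \mathcal K(\lambda)\gamma(\lambda)^k(\|y_0\|+[\xi]_\lambda)\quad\text{whenever }\|y_0\|+[\xi]_\lambda<\delta .$$
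- *Zero-state* stability restricts these definitions to $\xi=0$. *Global* stability drops the smallness of the data.

**Previous results.** For linear time-invariant processes, the criterion that the feedthrough matrix have spectral radius less than one is classical [2]. The strongest nonlinear spectral characterization I know is the main theorem of Altın and Barton [1]. For $C^1$ systems, put

$$D(t)=\partial_yg(0,0,t),\qquad \alpha_*=\max_{t\in[0,T]}\operatorname{spr}D(t).$$

They prove that local exponential stability, its zero-state version, and exponential stability of the linearization are all equivalent to $\alpha_*<1$. Their theorem is local and requires differentiability. It does not identify the rate, and it does not decide asymptotic stability when $\alpha_*=1$.

Sufficient conditions for global convergence come from waveform relaxation [3] and iterative learning control [4]. In our notation, they require Lipschitz dynamics with $g$ a uniform contraction in $y$. Vector Lyapunov functions give further sufficient conditions [5], with converse theorems for discrete 2D models [6].

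On the boundary $\alpha_*=1$, sharp results are known for scalar linear convolution systems. Let $V$ be the integration operator and let $\varphi\not\equiv1$ be analytic near $0$, with $\varphi(0)=1$. Lyubich [8], extending Tsedenbayar [7], proved that $\varphi(V)$ is power bounded on $L^p(0,1)$ exactly when $\varphi'(0)<0$ and $p=2$.

## 2. New results

For $M\ge1$, $\alpha\in(0,1)$ and $R\in(0,\infty]$, let $\mathrm F(M,\alpha,R)$ denote the finite-dimensional condition

$$
|g_t^k(y)|\le M\alpha^k|y|\qquad\text{for all }k\ge0,\ t\in[0,T],\ |y|\le R .
$$

**Theorem 1 (exact criterion).** *Under (H), the following are equivalent:*

1. *the DRP is exponentially stable;*
2. *it is zero-state exponentially stable;*
3. *$\mathrm F(M,\alpha,R)$ holds for some $M,\alpha,R$.*

*The same equivalence holds for global stability, with $R=\infty$. More precisely:*

*(a) If $\mathrm F(M,\alpha,R)$ holds, there is $\delta>0$, with $\delta=\infty$ when $R=\infty$, such that $\|y_0\|+[\xi]_1<\delta$ implies*

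$$
\|y_k\|+\|x_{k+1}\|\le K_r\Big(r^k\|y_0\|+\max_{j\le k}r^{k-j}|\xi_j|\Big)\qquad\text{for all }r\in(\alpha,1],\ k\ge 0. \tag{3}
$$

*(b) If $\|y_k\|\le M\alpha^k\|y_0\|$ for $\xi=0$, all $k$, and all smooth $y_0$ with $\|y_0\|\le R$, then $\mathrm F(M,\alpha,R)$ holds.*

*(c) If $g_t(y)=D(t)y+o(|y|)$ uniformly in $t$, with $D$ continuous, then condition 3 is equivalent to $\alpha_*<1$. In that case the infimum of the admissible rates $\alpha$ is $\alpha_*$.*

Part (c), applied to the system and to its linearization, recovers the theorem of [1].

For an example outside its scope, take $n=m=1$ and $g=x+\phi(y)$, where $\phi(y)=-2y$ for $y\ge0$ and $\phi(y)=-y/4$ for $y<0$. This map is neither differentiable nor a contraction, but $\phi(\phi(y))=y/2$. Hence the DRP is globally exponentially stable for every $f$ allowed by (H), with infimal zero-state rate $2^{-1/2}$.

There is also a large-data statement without global Lipschitz bounds.

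**Corollary 2.** *Let $f,g$ be continuous, vanish at the origin, and be locally Lipschitz in $(x,y)$ uniformly in $t$. Suppose that $\mathrm F(M,\alpha,R)$ holds for some $R>0$, and that $g_t^k(y)\to0$ for every $t$ and $y$. Then every solution with $\sup_k(\|x_{k+1}\|+\|y_k\|)<\infty$ satisfies (3), with $K_r$ depending on this bound. Thus, when $\xi_k\to0$, a solution converges to zero if and only if it is bounded.*

Next we determine how much is lost when $r$ is replaced by $\alpha$ in (3).

**Theorem 3 (optimal correction, Lipschitz systems).** *Assume (H) and $\mathrm F(M,\alpha,R)$, with $\Lambda>\alpha$. For the data of Theorem 1(a),*

$$
\|y_k\|\le\alpha^k\exp\Big\{\Big(\log M\,\log\frac\Lambda\alpha+o(1)\Big)\frac{k}{\log k}\Big\}\big(\|y_0\|+[\xi]_\alpha\big), \tag{4}
$$

*where $o(1)\to0$ as $k\to\infty$ and depends only on $M,\alpha,\Lambda,L,T$.*

*The constant is optimal for every $M>1$, $\alpha\in(0,1)$, $\Lambda>\alpha$ and $T>0$. There is an autonomous, globally Lipschitz DRP with $n=1$, $m=2$ that satisfies (H) with this $\Lambda$, satisfies $\mathrm F(M,\alpha,\infty)$, and has arbitrarily small nonzero zero-state solutions attaining (4) up to the $o(1)$ term.*

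For smoother systems the correction is much smaller. Suppose that, for some $\vartheta>0$ and continuous matrices $A,B,C,D$,

$$
f=A(t)x+B(t)y+O\big((|x|+|y|)^{1+\vartheta}\big),\qquad g=C(t)x+D(t)y+O\big((|x|+|y|)^{1+\vartheta}\big), \tag{5}
$$

uniformly in $t$, and that $\alpha:=\alpha_*\in(0,1)$. Let $\nu\ge1$ be an integer with

$$|D(t)^j|\le K(j+1)^{\nu-1}\alpha^j\quad\text{for all }t,j.$$

By Schur triangularization, $\nu=m$ always works. Put

$$
\omega=\int_0^T\limsup_{j\to\infty}\frac{(\nu-1)!\,|B(t)D(t)^jC(t)|}{j^{\nu-1}\alpha^{j+1}}\,dt .
$$

**Theorem 4 (optimal correction, smooth systems).** *Under these assumptions and (H), uniformly for sufficiently small $\|y_0\|+[\xi]_\alpha$,*

$$
\|y_k\|\le\alpha^k\exp\Big\{\Big((\nu+1)\big(\omega/\nu^\nu\big)^{1/(\nu+1)}+o(1)\Big)k^{\nu/(\nu+1)}\Big\}\big(\|y_0\|+[\xi]_\alpha\big). \tag{6}
$$

*For every $\nu$, $\alpha$, $T$ and $\omega>0$, a linear time-invariant DRP with $n=1$ and $m=\nu$ attains (6) up to the $o(1)$ term.*

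For the scalar operator $\alpha(I+cV)$ with $c>0$, this reduces to the classical $\exp(2\sqrt{cTk})$ growth of Laguerre polynomials.

Finally we treat the boundary $\alpha_*=1$. Let $f,g$ be smooth and independent of $t$, and let $B=\partial_yf(0,0)$ and $C=\partial_xg(0,0)$. Suppose $D$ has an algebraically simple eigenvalue $\mu\in\{1,-1\}$, and all its other eigenvalues lie in the open unit disc. Choose right and left eigenvectors $v,w$ with $w^\top v=1$, and set

$$\kappa=\mu\,w^\top CBv .$$

There are local coordinates $y=(u,z)\in\mathbb R\times\mathbb R^{m-1}$ in which the frozen map is

$$
u^+=\mu(u+au^2+\ell u^3)+O(u^4+u^2|z|+|z|^2),\qquad z^+=Sz+O(|u|^3+|y||z|), \tag{7}
$$

with $|S|<1$, and with $a=0$ if $\mu=-1$. This is the usual Poincaré normalization. Since $I-S$ is invertible, quadratic substitutions remove the $uz$ terms from the first equation and the $u^2$ term from the second. When $\mu=-1$, another removes the $u^2$ term from the first.

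**Theorem 5 (critical case).** *Assume $\kappa\ne0$ and $(a,\ell)\ne(0,0)$. For every $T>0$, the DRP is asymptotically stable if and only if*

$$a=0,\qquad \ell<0,\qquad \kappa<0.$$

*The first two conditions say that the frozen map is asymptotically stable. If they hold and $\kappa>0$, there are arbitrarily small nonzero continuous profiles with $y_2=y_0$ for $\xi=0$.*

For example, consider $y_{k+1}=y_k-y_k^3+x_{k+1}$ and $\dot x_{k+1}=\kappa y_k$ on $[0,1]$.

- For $\kappa=-1$ it is asymptotically stable in the supremum norm, although its linearization $I-V$ is not even power bounded in that norm [8].
- For $\kappa=1$ it has the same frozen map, but every profile $\sqrt{2(t-t_0)_+/3}$ with $t_0\in[0,1)$ is fixed.

## 3. Proofs of Theorem 1 and Corollary 2

As in [1], we group the passes into blocks. Here the block estimate is made at each fixed $t$, and Gronwall's inequality is applied afterwards to a weighted maximum over all passes.

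**Lemma 6.** *Assume (H) and $\mathrm F(M,\alpha,R)$. Let $r>\alpha$ and an integer $N\ge1$ satisfy $q:=M(\alpha/r)^N<1$. Put*

$$
\Gamma=\frac{L}{r(1-q)}\sum_{i=0}^{N-1}\Big(\frac\Lambda r\Big)^i,\qquad W_k=e^{L(1+\Gamma)T}\Big(LMT\|y_0\|+\max_{j\le k}r^{-j}|\xi_j|\Big).
$$

*If $\|y_j\|\le R$ for all $j<k$, then*

$$\|x_{k+1}\|\le r^kW_k,\qquad \|y_k\|\le r^k\big(M\|y_0\|+\Gamma W_k\big).$$

*Proof.* Define

$$X(t)=\max_{j\le k}r^{-j}|x_{j+1}(t)|,\qquad Y(t)=\max_{j\le k}r^{-j}|y_j(t)|.$$

Fix $t$ and omit it from the notation. By (H), $|y_{j+1}-g_t(y_j)|\le Lr^jX$. Hence, for $1\le i\le N$ and $j+i\le k$,

$$
|y_{j+i}-g_t^i(y_j)|\le L\sum_{l=0}^{i-1}\Lambda^{i-1-l}r^{j+l}X\le r^{j+i}(1-q)\Gamma X .
$$

Since $|y_j|\le R$, it follows that

$$
r^{-j-i}|y_{j+i}|\le M(\alpha/r)^i\,r^{-j}|y_j|+(1-q)\Gamma X .
$$

Use $j=0$ for the indices below $N$, and $i=N$ for the remaining ones. This gives

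$$Y\le\max\{M|y_0|,\,qY\}+(1-q)\Gamma X.$$

Whichever term attains the maximum, we obtain

$$Y\le M|y_0|+\Gamma X.$$

The differential equation now yields

$$
X(t)\le X(0)+L\int_0^t(X+Y)\,ds\le X(0)+LMT\|y_0\|+L(1+\Gamma)\int_0^tX\,ds .
$$

Gronwall's inequality gives $X\le W_k$, and both claims follow. ∎

**Proof of Theorem 1(a).** Apply Lemma 6 with $r=1$ and $N$ large. It gives $\|y_k\|\le K(\|y_0\|+[\xi]_1)$, provided all earlier profiles have norm at most $R$. Take $\delta=R/K$. By induction, $\|y_k\|\le R$ for every $k$. Lemma 6 therefore applies for every $r>\alpha$ and every admissible $N$. This proves (3).

**Proof of Theorem 1(b).** Fix $t\in[0,T]$ and $\eta$ with $|\eta|\le R$. Take $\xi=0$ and $y_0=\phi_h\eta$, where $\phi_h$ is smooth, $0\le\phi_h\le1$, $\phi_h(t)=1$, and $\|\phi_h\|_{L^1}\le h$.

Use (2) and the inequality $|y_{j+1}|\le\Lambda|y_j|+L|x_{j+1}|$. By induction on $j$, both $\|y_j\|_{L^1}$ and $\|x_{j+1}\|$ tend to zero as $h\to0$. By (H), $y_k(t)\to g_t^k(\eta)$ for each fixed $k$. Since $|y_k(t)|\le M\alpha^k|\eta|$, the claim follows.

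**Proof of the equivalences.** The implication 1⇒2 is immediate, and 2⇒3 follows from (b).

Assume 3 and fix $r\in(\alpha,1)$. Estimate (3) implies asymptotic stability, because $\max_{j\le k}r^{k-j}|\xi_j|$ is at most $[\xi]_1$ and tends to zero when $\xi_k\to0$. This maximum is also at most $\max\{r,\lambda\}^k[\xi]_\lambda$. Since $[\xi]_1\le[\xi]_\lambda$, statement 1 holds with

$$\gamma(\lambda)=r+(1-r)\lambda,\qquad \mathcal K(\lambda)=(1+\lambda)\max\{1,K_r\}.$$

The same arguments apply with $R=\delta=\infty$.

**Proof of Theorem 1(c).** Differentiating at zero in $\mathrm F(M,\alpha,R)$ gives $|D(t)^k|\le M\alpha^k$, so $\alpha_*\le\alpha$.

Conversely, let $\alpha_*<\alpha'<\alpha<1$. The resolvents of $D(t)$ are uniformly bounded on the circle of radius $\alpha'$. Cauchy's formula therefore gives $|D(t)^k|\le K\alpha'^k$. Choose $N$ with $K\alpha'^N<\alpha^N$. Since $g_t^N(y)=D(t)^Ny+o(|y|)$ uniformly in $t$, we have $|g_t^N(y)|\le\alpha^N|y|$ on some ball $|y|\le R$. Iterating, and using the Lipschitz bound for the fewer than $N$ remaining steps, proves $\mathrm F(M,\alpha,R)$ for some $M$. ∎

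**Proof of Corollary 2.** Let $R'$ bound the solution. The open sets $\{(y,t):|g_t^k(y)|<R\}$, $k\ge0$, cover the compact set $\{|y|\le R'\}\times[0,T]$. Hence there is $k_0$ such that every frozen orbit starting in this set enters $\{|y|<R\}$ within $k_0$ steps.

All these orbits thus stay in one ball, of radius $R''\ge R'$. Cut off $f,g$ outside $|x|,|y|\le R''$. This changes neither these orbits nor the given solution. The new system satisfies (H) for some $\Lambda\ge\alpha$, and it satisfies $\mathrm F(M(\Lambda/\alpha)^{k_0},\alpha,R')$. Now apply Lemma 6. ∎

## 4. Proof of Theorem 3

Put $\Theta=\Lambda/\alpha>1$.

### Upper bound

For large $k$, apply Lemma 6 with

$$
N=\Big\lfloor\frac{\log(k/\log^4k)}{\log\Theta}\Big\rfloor,\qquad r=\alpha\exp\Big(\frac{\log M}{N}+\frac1{N^2}\Big).
$$

Then $q=e^{-1/N}$ and $(1-q)^{-1}\le N+1$. Therefore

$$\Gamma\le (L/\alpha)N(N+1)\Theta^N=O(k/\log^2k).$$

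Also $\max_jr^{-j}|\xi_j|\le[\xi]_\alpha$, and

$$k\log(r/\alpha)=(\log M\log\Theta+o(1))\,k/\log k.$$

Substituting these estimates into Lemma 6 gives (4).

### An extremal system

We construct a planar frozen map whose orbits make at most one turn around the origin. A full turn gains a factor $M$. The state $x$ then supplies a small push that starts the next turn.

Fix a smooth nondecreasing $\Psi:\mathbb R\to\mathbb R$ with $\Psi=0$ on $[-1,1]$ and $\Psi(\theta+2\pi)=\Psi(\theta)+\log M$. For small $\varepsilon\in(0,\tfrac14\min\{1,\Theta-1\}]$, put

$$
h(\theta)=\theta+\min\{(\Theta-1)\theta,\ \varepsilon,\ 2\pi-\theta\}\qquad(0\le\theta\le2\pi),
$$

and extend by $h(\theta+2\pi)=h(\theta)+2\pi$. Then $h$ is continuous and nondecreasing, with slopes $\Theta$, $1$ and $0$. It satisfies $h(\theta)\ge\theta$ and fixes $2\pi\mathbb Z$.

Identify $\mathbb R^2$ with $\mathbb C$. Set $f(x,y)=|y|$ and $g(x,0)=0$. For $y=\rho e^{\mathrm i\theta}\ne0$, set

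$$
g(x,y)=\alpha\rho\,e^{\Psi(\theta^+)-\Psi(\theta)}e^{\mathrm i\theta^+},\qquad\theta^+=h(\theta)+\min\{1,|x|/\rho\}.
$$

This does not depend on the choice of $\theta$ modulo $2\pi$.

**Lipschitz bounds.** We have $0\le\theta^+-\theta\le2$, and the derivatives of $\theta$ and $\theta^+$ with respect to $(x,y)$ are $O(1/\rho)$ almost everywhere. Thus $|g|\le K\rho$, and $g$ is locally Lipschitz with bounded derivative on $\{y\neq0\}$. Hence $g$ is globally Lipschitz.

Let $H(\theta)=e^{\Psi(h(\theta))-\Psi(\theta)}$. In orthonormal polar frames, the Jacobian of the frozen map $g_0$ is, almost everywhere,

$$
\alpha\begin{pmatrix}H&H'\\0&Hh'\end{pmatrix}.
$$

Within distance $1/2$ of $2\pi\mathbb Z$ we have $H\equiv1$, so its norm is at most $\alpha\Theta=\Lambda$. Elsewhere $h(\theta)=\theta+\varepsilon$, so the Jacobian is $\alpha(I+O(\varepsilon))$. Fix $\varepsilon$ small enough that this also has norm at most $\Lambda$. Then (H) holds with the prescribed $\Lambda$.

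**Frozen decay.** The map $h$ preserves $[0,2\pi]$. Taking $\theta$ in this interval gives

$$|g_0^k(y)|=\alpha^k|y|\,e^{\Psi(h^k(\theta))-\Psi(\theta)}\le M\alpha^k|y|.$$

So $\mathrm F(M,\alpha,\infty)$ holds.

**Lower bound.** Take $\xi=0$ and $y_0\equiv\eta>0$. Then $y_j=\eta\alpha^je^{\Psi(\theta_j)}e^{\mathrm i\theta_j}$, where $\theta_0=0$ and

$$
\theta_{j+1}(t)=h(\theta_j(t))+\min\Big\{1,\int_0^te^{\Psi(\theta_j(s))-\Psi(\theta_j(t))}\,ds\Big\}. \tag{8}
$$

In particular, $\theta_{j+1}\ge h(\theta_j)\ge\theta_j$.

Fix a large $k$ and put $\tau=T/k$. Let $N$ be the least integer with $h^{N-1}(\tau/M)=2\pi$. An orbit of $h$ starting at $\tau/M$ is multiplied by $\Theta$ at each step until it reaches $\varepsilon/(\Theta-1)$. It then reaches $2\pi$ in at most $2\pi/\varepsilon+1$ further steps. Hence

$$N=\log k/\log\Theta+O(1).$$

We claim that

$$
\theta_{iN}(t)\ge2\pi i\qquad\text{for } i\tau\le t\le T,\quad 0\le i\le k. \tag{9}
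$$

This holds for $i=0$. Assume it for $i$, and let $t\ge(i+1)\tau$. If $\theta_{iN}(t)\ge2\pi(i+1)$, there is nothing to prove. Otherwise, for $j=iN$, the integrand in (8) is at least $1/M$ on $[i\tau,t]$. Therefore $\theta_{iN+1}(t)\ge2\pi i+\tau/M$. Monotonicity of $h$ now gives $\theta_{(i+1)N}(t)\ge2\pi(i+1)$, which proves (9).

Taking $i=\lfloor k/N\rfloor$, we obtain

$$
|y_k(T)|\ge\eta\,\alpha^kM^{\lfloor k/N\rfloor}=\eta\,\alpha^k\exp\Big\{(\log M\log\Theta+o(1))\frac k{\log k}\Big\}.
$$

The solution does not depend on $k$, and $\eta>0$ is arbitrary. ∎

## 5. Proof of Theorem 4

### Upper bound

Put $\eta=\|y_0\|+[\xi]_\alpha$, and assume that $\eta\le1$ is small. Apply Theorem 1(a,c) with $r_0=\alpha^{1/(1+\vartheta)}\in(\alpha,1)$. It gives $\|x_{j+1}\|+\|y_j\|\le K\eta r_0^j$. By (5),

$$
\dot x_{j+1}=Ax_{j+1}+By_j+p_j,\qquad y_{j+1}=Cx_{j+1}+Dy_j+q_j,\qquad\|p_j\|+\|q_j\|\le K\eta\alpha^j .
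$$

Let $r=\alpha e^s$ with $0<s\le1$. The constants below do not depend on $s$ or $k$. Solving the second recursion gives

$$
y_j=\sum_{i<j}D^iCx_{j-i}+w_j,\qquad\|w_j\|\le K\eta(j+1)^\nu\alpha^j\le K\eta s^{-\nu}r^j. \tag{10}
$$

Define

$$
X(t)=\max_{j\le k}r^{-j}|x_{j+1}(t)|,\qquad J_s(t)=\sum_{i\ge0}r^{-i-1}|B(t)D(t)^iC(t)|.
$$

Substituting (10) into the differential equation yields

$$X(t)\le K\eta s^{-\nu}+\int_0^t(|A|+J_s)X\,dt'.$$

Apply Gronwall's inequality, and then use (10) together with $\sum_ir^{-i-1}|D^iC|\le Ks^{-\nu}$. The result is

$$
\|y_k\|\le K\eta\,\alpha^ks^{-2\nu}\exp\Big(ks+\int_0^TJ_s\,dt\Big). \tag{11}
$$

The functions $s^\nu J_s$ are uniformly bounded. Since $\sum_ii^{\nu-1}e^{-si}\sim(\nu-1)!\,s^{-\nu}$, their upper limit as $s\to0$ is at most the integrand defining $\omega$. The reverse Fatou lemma gives

$$\int_0^TJ_s\,dt\le(\omega+o(1))s^{-\nu}.$$

Take $s=\sigma k^{-1/(\nu+1)}$ with $\sigma>0$ fixed. The logarithm of the factor multiplying $\eta\alpha^k$ in (11) is then at most

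$$(\sigma+\omega\sigma^{-\nu}+o(1))\,k^{\nu/(\nu+1)}.$$

Finally, $\inf_{\sigma>0}(\sigma+\omega\sigma^{-\nu})=(\nu+1)(\omega/\nu^\nu)^{1/(\nu+1)}$. This proves (6).

### Sharpness

Write $y=(y^{(1)},\dots,y^{(\nu)})$, and take

$$f=y^{(1)},\qquad g=\alpha y+\alpha\big(y^{(2)},\dots,y^{(\nu)},\ \omega x/T\big).$$

Then $D$ is similar to a Jordan block of size $\nu$ with eigenvalue $\alpha$. Moreover $BD^jC=\alpha^{j+1}\binom j{\nu-1}\omega/T$, so the parameters are the prescribed ones.

The zero-state pass operator is $\alpha(I+W)$, where

$$Wy=\big(y^{(2)},\dots,y^{(\nu)},(\omega/T)Vy^{(1)}\big).$$

The operator $W$ preserves nonnegativity, and $W^\nu=(\omega/T)V$ componentwise. For $y_0\equiv(0,\dots,0,1)$, the binomial expansion therefore gives

$$
|y_k(T)|\ge\alpha^k\binom k{\nu i}\frac{\omega^i}{i!}\qquad(0\le\nu i\le k).
$$

Choose $i=\lfloor(\omega/\nu^\nu)^{1/(\nu+1)}k^{\nu/(\nu+1)}\rfloor$. Since $i\to\infty$ and $i=o(k)$, Stirling's formula gives

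$$
\log\Big[\binom k{\nu i}\frac{\omega^i}{i!}\Big]=i\Big(\nu+1+\log\frac{\omega k^\nu}{\nu^\nu i^{\nu+1}}+o(1)\Big)=(\nu+1+o(1))\,i .
$$

This matches (6). ∎

## 6. Proof of Theorem 5

We work in the coordinates (7). This affects neither local stability nor $\kappa$.

### Step 1. The conditions $a=0$ and $\ell<0$ are necessary

Near the origin, the frozen map preserves the region $|z|\le u^2$, because there

$$|z^+|\le|S|u^2+O(|u|^3)\le(u^+)^2.$$

In this region, $\mu u^+=u+au^2+\ell u^3+O(u^4)$.

Suppose that $a\ne0$, so that $\mu=1$, and let $u$ have the sign of $a$. Alternatively, suppose that $a=0$ and $\ell>0$. In both cases $|u^+|\ge|u|+\sigma|u|^3$ for some $\sigma>0$. Thus orbits starting arbitrarily close to zero leave a fixed neighbourhood.

For $\xi=0$ we have $y_k(0)=g_0^k(y_0(0))$. So the DRP is unstable in both cases.

From now on assume $a=0$ and $\ell<0$. Take $v=w=e_1$, and put $b=Bv$ and $c=\mu C^\top w$, so that $c\cdot b=\kappa$. With $y^+=g(x,y)$, Taylor's formula gives

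$$
\begin{aligned}
\mu u^+&=u+\ell u^3+c\cdot x+O(u^4+u^2|z|+|z|^2+|x||y|+|x|^2),\\
z^+&=Sz+O(|x|+|u|^3+|y||z|),\\
f(x,y)&=bu+O(|x|+|z|+u^2).
\end{aligned} \tag{12}
$$

### Step 2. Stability when $\kappa<0$

We construct a vector Lyapunov function, in the spirit of [5], with quartic dissipation. Set

$$P=\frac{cc^\top}{|\kappa|}+I-\frac{bb^\top}{|b|^2}.$$

Then $Pb=-c$. Also $P$ is positive definite: $x^\top Px=0$ forces $x$ to be parallel to $b$ and orthogonal to $c$, and hence to be zero.

Put $Q=u^4+|z|^2$, so that $|y|^4\le4Q$ near zero. Squaring the first two equations of (12) gives

$$
|y^+|^2-|y|^2\le2\ell u^4-(1-|S|^2)|z|^2+2u\,c\cdot x+O\big(|y|Q+|x|\sqrt Q+|x|^2\big).
$$

This inequality does not use the sign of $\kappa$. At $x=0$ it shows that the frozen map is asymptotically stable. The third equation of (12) gives

$$2x^\top Pf(x,y)=-2u\,c\cdot x+O\big(|x|\sqrt Q+|x|^2\big).$$

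The terms $\pm2u\,c\cdot x$ cancel on addition. By Young's inequality, there are $\sigma,\beta,K>0$ and a neighbourhood $U$ of the origin on which

$$
|y^+|^2-|y|^2+2x^\top Pf(x,y)\le-\sigma|y|^4+\beta\,x^\top Px, \tag{13}
$$

$$
|y^+|^2\le|y|^2-\sigma|y|^4+K|x|. \tag{14}
$$

Shrink $U$ so that $\sigma|y|^2\le1/2$ on it.

Let $E_k=\int_0^Te^{-\beta t}|y_k|^2dt$. Suppose that $(x_{k+1},y_k)$ takes values in $U$. Multiply (13) by $e^{-\beta t}$ and integrate. Discard the nonnegative boundary term at $T$ and use the Cauchy–Schwarz inequality. This gives

$$
E_{k+1}\le E_k-\frac\sigma TE_k^2+|P||\xi_k|^2. \tag{15}
$$

Since $s\mapsto s-\sigma s^2$ is increasing on $[0,1/(2\sigma)]$, inequality (14) gives

$$
\|y_{k+1}\|^2\le\|y_k\|^2-\sigma\|y_k\|^4+K\|x_{k+1}\|. \tag{16}
$$

Independently of $U$, estimate (2) for the cut-off system gives

$$
\|x_{k+1}\|\le K\big(|\xi_k|+E_k^{1/2}\big). \tag{17}
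$$

We use two elementary facts about nonnegative sequences satisfying $s_{k+1}\le s_k-\sigma s_k^2+d_k$, with $d_k\ge0$.

- **(i)** If $d_k\le d$, then $s_k\le\max\{s_0,\sqrt{d/\sigma}+d\}$. Indeed, the sequence can increase only from a value below $\sqrt{d/\sigma}$, and then by at most $d$.
- **(ii)** If $d_k\to0$, then $s_k\to0$. Indeed, fix $d>0$. Once $d_k\le d$, the sequence drops by at least $d$ per step while it exceeds $\sqrt{2d/\sigma}$. By (i), its upper limit is at most $\sqrt{2d/\sigma}+d$.

Let $\eta=\|y_0\|+[\xi]_1\le1$. Suppose that $(x_{j+1},y_j)$ takes values in $U$ for all $j<k$. Using (i), inequalities (15), (17) and (16) give in turn, for all $j\le k$,

$$
E_j\le K\eta,\qquad\|x_{j+1}\|\le K\eta^{1/2},\qquad\|y_j\|^2\le K\eta^{1/4}.
$$

The constants do not depend on $k$. For small $\eta$, the pair $(x_{k+1},y_k)$ therefore also takes values in $U$. By induction the bounds hold for all $k$, which proves Lyapunov stability.

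If moreover $\xi_k\to0$, then (15) and (ii) give $E_k\to0$. Next (17) gives $\|x_{k+1}\|\to0$. Finally (16) and (ii) give $\|y_k\|\to0$.

### Step 3. Small periodic profiles when $\kappa>0$

We seek a nonzero solution, starting from the origin, of

$$
\dot x=f(x,y),\qquad\hat y=g(x,y),\qquad\dot{\hat x}=f(\hat x,\hat y),\qquad y=g(\hat x,\hat y). \tag{18}
$$

Put $X=(x,\hat x)$, and consider the constraint $y=g(\hat x,g(x,y))$. By (12), its $z$-component is

$$z=S^2z+O(|X|+|u|^3+|y||z|).$$

The implicit function theorem solves this smoothly as $z=Z(u,X)=O(|X|+|u|^3)$. The $u$-component then becomes

$$
p:=c\cdot x+\mu\,c\cdot\hat x=-2\ell u^3+O\big(u^4+|u||X|+|X|^2\big). \tag{19}
$$

The differential equations become

$$\dot X=u\,(b,\mu b)+O(|X|+u^2).$$

The linear form $p$ takes the value $2\kappa\ne0$ on $(b,\mu b)$. We can therefore complete $p$ to linear coordinates $(p,q)$ on $\mathbb R^{2n}$, with $q$ vanishing on $(b,\mu b)$. Solving (19) for $p$ gives a smooth function $p=\psi(u,q)$ with $d\psi(0)=0$ and $\psi(u,0)=-2\ell u^3+O(u^4)$. Consequently

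$$\psi_u=-6\ell u^2+O(|u|^3+|q|),\qquad\psi_q=O(|u|+|q|).$$

System (18) is now equivalent to $p=\psi(u,q)$ together with

$$
\dot p=F(u,q)=2\kappa u+O(|q|+u^2),\qquad\dot q=G(u,q)=O(|q|+u^2), \tag{20}
$$

where $F$ and $G$ are smooth.

We use the standard rescaling of time for singular differential-algebraic equations. Consider the smooth vector field

$$
\frac{du}{d\tau}=F-\psi_qG,\qquad\frac{dq}{d\tau}=\psi_uG .
$$

Its linearization at zero has the simple eigenvalue $2\kappa>0$, with eigenvector along the $u$-axis. All its other eigenvalues are zero.

The unstable manifold theorem in the presence of centre directions [9] gives a locally invariant $C^2$ curve $q=\chi(u)=O(u^2)$. On this curve,

$$F-\psi_qG=2\kappa u+O(u^2),\qquad\psi_uG=O(u^4).$$

Invariance means that

$$\chi'(u)\,(F-\psi_qG)=\psi_uG. \tag{21}$$

Hence $\chi'=O(|u|^3)$ and $\chi=O(u^4)$. In particular, $\psi_u=-6\ell u^2+O(|u|^3)$ on the curve.

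For small $u\ge0$, define

$$
t(u)=\int_0^u\frac{\psi_u}{F-\psi_qG}\,(s,\chi(s))\,ds=\frac{3|\ell|}{2\kappa}u^2+O(u^3).
$$

The integrand is positive for small $s>0$. So $t(u)$ has a continuous inverse $u(t)$ on some interval $[0,t_1]$, and this inverse is $C^1$ and positive for $t>0$.

Put $q=\chi(u(t))$ and $p=\psi(u(t),q)$. By (21), $\dot q=G$, and hence $\dot p=\psi_u\dot u+\psi_qG=F$. Thus (20), and therefore (18), holds for $0<t\le t_1$. All components of the solution, and also $\dot X$, tend to zero as $t\downarrow0$.

Let $0<\epsilon\le\min\{t_1,T\}$. Use the zero solution on $[0,T-\epsilon]$, followed on $[T-\epsilon,T]$ by the time translate of the solution just constructed. This solves (18) on $[0,T]$, with zero initial states and continuous profiles.

Starting (1) from $y_0=y$ with $\xi=0$ gives $y_{2k}=y_0\ne0$ for all $k$. Since $\|y_0\|\to0$ as $\epsilon\to0$, the DRP is not asymptotically stable. ∎

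## 7. Scope

The constants in Theorems 3 and 4 are optimal over the stated classes; an individual system can converge faster. Theorems 1, 3 and 4 hold equally for continuous initial profiles and for the $C^1$ initial profiles used in [1]. The non-attraction statement of Theorem 5 uses continuous profiles with a square-root onset. Critical cases with complex eigenvalues, with $\kappa=0$, with $a=\ell=0$, or with time dependence are not treated here.
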